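\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{Decision Trees for Function Evaluation\\
A Short Proof of the Simultaneous Logarithmic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete function is to be evaluated on an unknown input by means of tests,
each of which has a cost. Cicalese, Laber and Saettler showed how to build, in
polynomial time, a decision tree whose expected cost and worst cost are both
within a factor $O(\log n)$ of their optimal values, where $n$ is the number
of possible inputs.

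We give a short, self-contained proof of this theorem in its full generality.
It rests on one greedy rule, one counting lemma and an exchange of finite sums.
The factors obtained are $8(1+2\ln n)$ for the expected cost and $4(1+3\ln n)$
for the worst cost.
\end{abstract}

\section{Introduction}

Consider a technician who has to decide which part of a broken machine to
replace. She knows the possible faults and their frequencies, and she can make
measurements, some quick and some slow. Several faults may call for the same
part, so she need not find the exact fault. She wants a procedure that is fast
on average and is never very slow. The following problem, in the formulation
of Cicalese, Laber and Saettler \cite{CLS}, models her task.

\medskip\noindent
{\bf The Discrete Function Evaluation Problem} (DFEP).
An instance $I=(S,C,T,{\bf p},{\bf c})$ has a set $S$ of $n$ objects, divided
into classes by a partition $C$. Object $s$ has probability $p(s)\ge 0$. Each
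test $t\in T$ is a map $t:S\to\{1,\dots,\ell\}$ and has a cost $c(t)>0$, and
any two objects differ on some test. An object is drawn according to ${\bf p}$,
and we must find its class by applying tests to it.

\medskip\noindent
{\bf Decision Tree Optimization.}
In a \emph{decision tree} $D$, each node $v$ carries the set $S_v$ of objects
that reach it, the root carrying $S$. If $S_v$ lies within one class, then $v$
is a leaf. Otherwise $v$ has a test $t_v$, and one child for each nonempty set
$\{s\in S_v: t_v(s)=i\}$. Let $\cost(D,s)$ be the total cost of the tests on the
path of $s$. The \emph{worst testing cost} of $D$ is
$\cost_W(D)=\max_{s\in S}\cost(D,s)$, and its \emph{expected testing cost} is
\begin{equation}\label{eq:exp}
\cost_E(D)=\sum_{s\in S}p(s)\,\cost(D,s)=\sum_{v\text{ internal}}p(S_v)\,c(t_v),
\end{equation}
where $p(S_v)$ is the total probability of $S_v$. We write $\OPT_W$ and $\OPT_E$
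for the minima of these two quantities over all decision trees.

\medskip\noindent
{\bf Our Results.}
We give a new proof of the main theorem of \cite[Theorem 4]{CLS}: a single tree,
computable in polynomial time, approximates both $\OPT_E$ and $\OPT_W$ within
$O(\log n)$. We put no restriction on the classes, probabilities, costs or
number of outcomes, and the proof relies on no external result.

Our greedy rule picks the test that, per unit of cost, eliminates the largest
expected number of pairs of objects from different classes. We charge the test
picked for a set $G$ to those nodes of an optimal tree that are reached by more
than half of the weight of $G$. For a fixed $G$ these nodes lie on a path, which
bounds the worst cost. For a fixed node $v$, the union of the sets that charge
$v$ has at most twice the weight of $S_v$, which bounds the expected cost.

This charging takes the place of the budgets, the submodular maximization and
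the comparison of time scales found in earlier proofs. It also improves the
guarantee for the algorithm of Zhuo and Nagarajan \cite{ZN} from $8(1+\ln n)$ to
$4(1+\ln n)$; see Section \ref{sec:id}.

\medskip\noindent
{\bf State of the art.}
The first guarantees for the expected cost of the DFEP depended on the smallest
probability \cite{BBS,GKR}. Gupta, Nagarajan and Ravi \cite{GNR} obtained
$O(\log n)$ for the \emph{identification problem}, in which all classes are
singletons. Moshkov \cite{Moshkov} obtained $O(\log n)$ for the worst cost of
the DFEP. Unless $P=NP$, this order cannot be improved for either measure
\cite{CPRAM,CLS,LN}.

The proof in \cite{CLS} searches for a budget, builds a path of tests by two
different greedy rules, and recurses. Its analysis needs Wolsey's theorem on
submodular maximization and a long lemma on the ``separation cost'' of the path.
Grammel et al.\ \cite{GHKL} keep this structure and reprove the lemma through
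min-sum submodular cover. Another route to the theorem is to merge Moshkov's
tree with the greedy tree of Navidi, Kambadur and Nagarajan \cite{NKN}, using
the procedure of Saettler, Laber and Cicalese \cite{SLC}. The analysis in
\cite{NKN} sorts the states of the algorithm into three types at each time
scale and derives a recurrence for the probability of not having finished.

Two recent papers simplify special cases. Zhuo and Nagarajan \cite{ZN} treat
the expected cost of identification. They compare the greedy tree at each time
with a truncated optimal tree and then integrate over time. Szyfelbein \cite{Sz}
proves simultaneous bounds for identification with equally likely objects,
using a budget search and an algorithm for budgeted maximum coverage.

Several of our ingredients come from this literature. The greedy rule is that
of \cite{ZN}, with objects replaced by the pairs of \cite{CLS,Moshkov}. The
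product of remaining weight and remaining work appears in \cite{GHKL}. For
equally likely objects, \cite{Sz} uses the majority path of an optimal tree and
the fact that its tests separate half of the pairs. To our recollection,
centroids of optimal trees already occur in the unit-cost analyses of
\cite{CPRAM,CPRS}. The harmonic sum is the one from greedy set cover
\cite{Chvatal}, applied to decision trees in \cite{AH,SLC,ZN}. The final merging
of two trees is that of \cite{SLC}, and we include its short proof. What we add
is the charging argument for arbitrary probabilities and classes, and the use
of a single lemma for both measures.

\section{Preliminaries}

Let $w$ assign a nonnegative weight to each object. We will use $w={\bf p}$ and
the unit weights $w={\bf 1}$. For $G\subseteq S$, put
$w(G)=\sum_{s\in G}w(s)$ and $G_t^i=\{s\in G: t(s)=i\}$.

\begin{definition}[Pairs and triples]
A \emph{pair} of $G$ is a set $\{a,b\}\subseteq G$ of two objects from different
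classes, and $P(G)$ is the number of pairs of $G$. A \emph{triple}
$(s,\{a,b\})$ of $G$ consists of any $s\in G$, possibly $a$ or $b$, and a pair
of $G$. Its weight is $w(s)$. A test $t$ \emph{cuts} this triple unless
$t(s)=t(a)=t(b)$.
\end{definition}

The triples of $G$ have total weight $\Phi(G)=w(G)P(G)$. Those cut by $t$ have
total weight
\begin{equation}\label{eq:gain}
\gain(G,t)=\Phi(G)-\sum_{i=1}^{\ell}\Phi(G_t^i)
=\sum_{s\in G}w(s)\Bigl(P(G)-P\bigl(G_t^{t(s)}\bigr)\Bigr).
\end{equation}

\begin{proposition}\label{prop:harmonic}
If $x_0\ge x_1\ge\dots\ge x_{k-1}>x_k=0$ are integers, then
$\sum_{j=0}^{k-1}(1-x_{j+1}/x_j)\le 1+\ln x_0$.
\end{proposition}
\begin{proof}
The $j$th term is at most $\sum_{x_{j+1}<i\le x_j}1/i$, so the sum is at most
$\sum_{i=1}^{x_0}1/i$.
\end{proof}

\section{Logarithmic approximation for both testing costs}

\subsection{Achieving the two bounds}

Algorithm \ref{alg:main} runs the greedy rule twice, with weights ${\bf p}$ and
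with unit weights. It follows the first tree until this becomes too expensive,
and then changes to the second.

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt Greedy}$(G,w)$
\begin{algorithmic}[1]
\STATE {\bf If} $P(G)=0$ {\bf then return} a leaf
\STATE Among the tests not constant on $G$, let $\tau_G$ maximize $\gain(G,t)/c(t)$
\STATE Return the tree with root test $\tau_G$ and a subtree
{\tt Greedy}$(G^i_{\tau_G},w)$ for each nonempty $G^i_{\tau_G}$
\end{algorithmic}
\medskip
{\bf Procedure} {\tt Switch}$(I)$
\begin{algorithmic}[1]
\STATE $D_E\leftarrow$ {\tt Greedy}$(S,{\bf p})$, \
$D_W\leftarrow$ {\tt Greedy}$(S,{\bf 1})$, \ $W\leftarrow\cost_W(D_W)$
\STATE Return the tree $D$ of the following strategy. Follow $D_E$. If its next
test would bring the total cost above $W$, abandon $D_E$ and follow $D_W$ from
its root. Stop as soon as the class is determined.
\end{algorithmic}
\caption{}\label{alg:main}
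\end{algorithm}

The test $\tau_G$ exists because any two objects differ on some test. It
maximizes the ratio over all of $T$, since a test that is constant on $G$ has
gain zero. Every internal node of a greedy tree has at least two children, so
there are fewer than $n$ of them. Hence $D$ has at most $n$ leaves and depth
below $2n$, and the algorithm takes polynomial time.

We identify each node of a greedy tree with its set of objects. Any two such
sets are nested or disjoint. For an internal node $G$ and $s\in G$, let $G(s)$
be the child of $G$ that contains $s$.

Both guarantees come from the following lemma, which is proved in Section
\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $G$ be an internal node of {\tt Greedy}$(S,w)$ and let $D^*$ be any decision
tree for $I$. Let $M(G)$ be the set of internal nodes $v$ of $D^*$ with
$w(G\cap S_v)>w(G)/2$. Then
\[
c(\tau_G)\,\Phi(G)\;\le\;2\,\gain(G,\tau_G)\sum_{v\in M(G)}c(t_v).
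\]
\end{lemma}

\begin{theorem}\label{thm:main}
On every instance of the DFEP, {\tt Switch} returns in polynomial time a
decision tree $D$ with
\[
\cost_E(D)\le 8(1+2\ln n)\,\OPT_E
\quad\text{and}\quad
\cost_W(D)\le 4(1+3\ln n)\,\OPT_W.
\]
\end{theorem}

\begin{proof}
We may assume $P(S)>0$, since otherwise all these costs are zero.

\medskip\noindent
\emph{The expected cost of $D_E$.}
Take $w={\bf p}$ and let $D^*$ attain $\OPT_E$. Below, $G$ ranges over the
internal nodes of $D_E$ and $v$ over those of $D^*$. For $s\in G$ put
$\delta(G,s)=1-P(G(s))/P(G)\ge0$. Proposition \ref{prop:harmonic}, applied to
the values of $P$ along the path of $s$, gives
\begin{equation}\label{eq:path}
\sum_{G\ni s}\delta(G,s)\le L,\qquad\text{where } L=1+2\ln n.
\end{equation}
Let $U_v$ be the union of the sets $G$ with $v\in M(G)$. The maximal ones among
these sets partition $U_v$, and each satisfies $p(G)<2p(G\cap S_v)$. Therefore
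\begin{equation}\label{eq:union}
p(U_v)\le 2p(S_v).
\end{equation}
By (\ref{eq:gain}), $\gain(G,\tau_G)/P(G)=\sum_{s\in G}p(s)\delta(G,s)$. We
divide the inequality of Lemma \ref{lem:key} by $P(G)$, sum over $G$ and exchange
the sums:
\begin{align*}
\cost_E(D_E)=\sum_G p(G)\,c(\tau_G)
&\le 2\sum_G\ \sum_{v\in M(G)}c(t_v)\sum_{s\in G}p(s)\,\delta(G,s)\\
&= 2\sum_v c(t_v)\sum_{s\in U_v}p(s)\sum_{G\ni s:\ v\in M(G)}\delta(G,s)\\
&\le 4L\sum_v c(t_v)\,p(S_v)\;=\;4L\cdot\OPT_E.
\end{align*}
The last line uses (\ref{eq:path}), (\ref{eq:union}) and (\ref{eq:exp}).

\medskip\noindent
\emph{The worst cost of $D_W$.}
Take $w={\bf 1}$, let $D^*$ attain $\OPT_W$, and let $G$ be an internal node of
$D_W$. Any two nodes of $M(G)$ share an object, so $M(G)$ lies on one
root-to-leaf path and its tests cost at most $\OPT_W$ in total. For $s\in G$,
(\ref{eq:gain}) gives $\gain(G,\tau_G)\le\Phi(G)-\Phi(G(s))$. So by Lemma
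\ref{lem:key},
\[
c(\tau_G)\le 2\,\OPT_W\Bigl(1-\frac{\Phi(G(s))}{\Phi(G)}\Bigr).
\]
Here $\Phi$ takes integer values no larger than $n^3$. Summing along the path of
any object $s$ and applying Proposition \ref{prop:harmonic}, we get
$W\le 2(1+3\ln n)\,\OPT_W$.

\medskip\noindent
\emph{The costs of $D$.}
If $\cost(D_E,s)\le W$, then no switch occurs and $\cost(D,s)=\cost(D_E,s)$.
Otherwise at most $W$ is spent on $s$ before the switch and at most $W$ after
it. In both cases
\[
\cost(D,s)\le 2\min\{\cost(D_E,s),\,W\}.
\]
Hence $\cost_E(D)\le2\,\cost_E(D_E)$ and $\cost_W(D)\le2W$.
\end{proof}

The switch depends on the cost already paid. Some dependence on the past is
unavoidable: no rule that sees only the instance restricted to the current set
can give both guarantees. To see this, take $n=k^2\ge4$ objects in distinct
classes, with $p(s_i)$ proportional to $2^{-i}$. Each question ``is it $s_i$?''
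is a test of cost $1$, and one further test, of cost $k$, names the object. In
any subset the likeliest object has more than half of the probability, so every
restricted instance has optimal expected cost at most $2$. If the rule ever
picks the expensive test, it loses a factor of at least $k/2$ on that restricted
instance. If it never does, its worst cost on $S$ is at least $k^2-1$, whereas
$\OPT_W\le k$.

\subsection{The proof of Lemma \ref{lem:key}}\label{sec:key}

Fix a pair $\{a,b\}$ of $G$. We claim that the triples $(s,\{a,b\})$ cut by tests
at nodes of $M(G)$ have total weight at least $w(G)/2$.

The nodes of $D^*$ reached by both $a$ and $b$ are internal. They form a path
from the root, and its last test distinguishes $a$ from $b$. If the whole path
lies in $M(G)$, this test cuts $(s,\{a,b\})$ for every $s\in G$. Otherwise let
$v$ be the first node of the path outside $M(G)$, so that
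$w(G\setminus S_v)\ge w(G)/2$. Each $s\in G\setminus S_v$ leaves the path at a
node before $v$. That node belongs to $M(G)$, and its test distinguishes $s$
from $a$. This proves the claim.

Summing over the $P(G)$ pairs and then using the greedy choice, we obtain
\begin{equation}\label{eq:half}
\frac{\Phi(G)}2\;\le\sum_{v\in M(G)}\gain(G,t_v)
\;\le\;\frac{\gain(G,\tau_G)}{c(\tau_G)}\sum_{v\in M(G)}c(t_v).
\end{equation}
This proves the lemma and completes the proof of Theorem \ref{thm:main}. \qed

\section{A smaller constant for the identification problem}\label{sec:id}

When all classes are singletons, one can count objects instead of pairs. The
rule of \cite{ZN} picks the test that maximizes the expected number of
eliminated objects per unit of cost. As before, we let it choose only among
tests that are not constant on the current set.

\begin{theorem}
For the identification problem, this rule gives a tree of expected testing cost
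at most $4(1+\ln n)\,\OPT_E$.
\end{theorem}

\begin{proof}
Take $w={\bf p}$ and redefine $P(G)=|G|-1$ for nonempty $G$, keeping the formulas
for $\Phi$ and $\gain$. Then {\tt Greedy} is the rule in question, and
\[
\gain(G,t)=\sum_{a\in G}p\bigl(\{s\in G:t(s)\ne t(a)\}\bigr).
\]
At least $|G|-1$ objects $a\in G$ have $p(a)\le p(G)/2$. For each of them, let
$v$ be the first node on its path in $D^*$ with $p(G\cap S_v)\le p(G)/2$. Such a
node exists because the path ends at the leaf $\{a\}$. The nodes before $v$
belong to $M(G)$, and their tests distinguish $a$ from all of $G\setminus S_v$,
a set of probability at least $p(G)/2$. Summing over $a$ gives the first
inequality of (\ref{eq:half}), so Lemma \ref{lem:key} still holds. The bound on
$\cost_E(D_E)$ in the proof of Theorem \ref{thm:main} now applies unchanged,
with $L=1+\ln n$ because $P(S)<n$.
\end{proof}

\section{Final remarks and future directions}

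The smallest probability plays no role in the analysis because the harmonic sum
(\ref{eq:path}) involves only counts of pairs. Probabilities are compared in
(\ref{eq:union}), at the price of a factor $2$. That step is the elementary case
of Doob's maximal inequality, applied to the conditional probability of $S_v$ as
one descends the greedy tree.

We have not tried to optimize the constants in Theorem \ref{thm:main}. Other
switching thresholds trade one factor against the other, as in \cite{SLC}. It
would be interesting to find the best pair of leading constants that a
polynomial-time algorithm can attain.

\end{document}
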